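# On Dependent Censoring without Parametric Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparanormal models join an event time and a drop-out time by a Gaussian copula. Only the smaller of the two times is observed, and the usual way to recover their latent correlation is a parametric model for drop-out. We give both times Cox or other transformation models, with two separate and unspecified baseline functions, and let the correlation depend on covariates.

Under a condition on the behaviour near time zero, this model is identified if and only if the covariates have some effect. One binary covariate is enough, and no exclusion restriction is needed. For baseline hazards bounded away from zero and infinity, we prove that the semiparametric information is then nonsingular. The nonparametric maximum likelihood estimator of all parameters, including both baseline functions, is asymptotically normal and efficient, without sieves, penalties or truncation at the origin.

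Standard errors from the inverse Hessian are consistent, and Wilks' theorem yields a likelihood ratio test of independent censoring. For constant association, the results extend to the Frank, Gumbel, Joe, Plackett and survival Clayton copulae.

**Keywords:** competing risks, dependent censoring, Gaussian copula, identifiability, semiparametric efficiency, transformation model.

---

Independent censoring is the assumption that survival analysts trust least and use most. The observed times alone cannot refute it (Tsiatis 1975), and without it the event time distribution can only be bounded (Peterson 1976). Copula models offer a way out. If the copula is completely known, the margins are identified (Zheng and Klein 1995), and marginal regression models can be fitted by nonparametric maximum likelihood (Chen 2010). The strength of the association, however, is rarely known. Czado and Van Keilegom (2023) identified it from parametric margins and asked whether this remains possible with semiparametric ones. Deresa and Van Keilegom (2024) allowed a Cox model for the event time and kept the drop-out time parametric. Hothorn (2024) presents the Gaussian version of this model as the strongest case for estimating marginal and copula parameters jointly. He suggests standard likelihood inference for it and leaves the theory open.

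Several approaches avoid the parametric margin. Continuously varying covariates identify competing risks models (Heckman and Honoré 1989; Abbring and van den Berg 2003; Lee 2006), and so does one unknown transformation shared by both times (Deresa and Van Keilegom 2021). For Archimedean copulae, Lo and Wilke (2022) use one Cox margin and a possibly binary covariate, while Hiabu, Lo and Wilke (2023) and Tedesco (2026) use exclusion restrictions. Closest to our work, Deresa and Van Keilegom (2025) establish identifiability and large-sample properties of estimators for two semiparametric transformation margins joined by an Archimedean copula. The Gaussian copula is not Archimedean, and it is singular at the origin of time. Moreover, we know of no efficiency result for any of the copulae treated here when the association and both baseline functions are unknown.

We first characterise identifiability of the nonparanormal model with two semiparametric margins and a covariate-dependent correlation. We then prove, rather than assume, that its information is nonsingular, and derive efficiency, Wald inference and Wilks' theorem for the maximum likelihood estimator. Section 4 carries these results over to other copulae. All proofs are in the Appendix.

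## 1. The Nonparanormal Model under Dependent Censoring

Let $T_1$ be the event time and $T_2$ the drop-out time. The covariate vector $X$ is not concentrated on an affine hyperplane. The administrative censoring time $A\in(0,\tau]$ is independent of $(T_1,T_2)$ given $X$, and $\mathbb P(A=\tau\mid X)>0$. We observe $X$, $Y=\min(T_1,T_2,A)$ and $\Delta$, where $\Delta=j$ if $Y=T_j$ and $\Delta=0$ otherwise.

With $\Phi_\rho$ the standard bivariate normal distribution function and $a_j=\exp(x^\top\beta_j)$, the model is
$$
\mathbb P(T_1\le t_1,T_2\le t_2\mid X=x)=\Phi_{\rho(x)}\Big(\Phi^{-1}\{G_1(a_1\Lambda_1(t_1))\},\ \Phi^{-1}\{G_2(a_2\Lambda_2(t_2))\}\Big). \tag{1}
$$
Here $\rho(x)\in(-1,1)$. The unknown baseline functions $\Lambda_j$ are continuous, non-decreasing and finite on $[0,\tau]$, with $\Lambda_j(0)=0$. The $G_j$ are known $C^\infty$ distribution functions on $[0,\infty)$. We assume that $G_j(0)=0$, $G_j'(0)=1$, $G_j'>0$, that $yG_j'(y)$ is bounded, and that $1-G_j(y)=O(y^{-g})$ for some $g>0$. The choice $1-e^{-y}$ gives a Cox model and $y/(1+y)$ a proportional odds model.

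For $y\in[0,\infty)^2$, put $p_j=G_j(a_jy_j)$, $u_j=\Phi^{-1}(p_j)$ and
$$
w_1=\frac{u_2-\rho u_1}{\sqrt{1-\rho^2}},\qquad w_2=\frac{u_1-\rho u_2}{\sqrt{1-\rho^2}},\qquad \varepsilon_j=-\log\{1-\Phi(w_j)\}.
$$
The joint survivor function and its negative derivatives are
$$
L_0(y,x)=1-p_1-p_2+\Phi_\rho(u_1,u_2),\qquad L_j(y,x)=-\frac{\partial L_0}{\partial y_j}=a_jG_j'(a_jy_j)\,e^{-\varepsilon_j}. \tag{2}
$$
The function $L_0$ is strictly decreasing in each $y_j$, and strictly increasing in $\rho$ when $y_1,y_2>0$. The function $L_j$ is positive and non-increasing in the other coordinate. For almost every $x$, the law of the data determines the cumulative incidence functions
$$
F_j(t\mid x)=\mathbb P(T_j\le t,\ T_j<T_{3-j}\mid X=x)=\int_0^tL_j(\Lambda(s),x)\,d\Lambda_j(s),\qquad t\le\tau. \tag{3}
$$
They satisfy $1-F_1-F_2=L_0(\Lambda(t),x)$.

## 2. Parameterisation and Log-likelihood

For estimation we use the covariate-dependent Cholesky parameterisation described by Hothorn (2024),
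$$
\rho(x)=-\alpha^\top z(x)\big/\sqrt{1+\{\alpha^\top z(x)\}^2},
$$
with a known continuous function $z$. The choice $z\equiv1$ gives a constant correlation. The parameter $\theta=(\beta_1,\beta_2,\alpha)$ ranges over a compact convex set $\Theta\subset\mathbb R^d$.

Write $\psi(\theta,y)=\log L_\Delta(y,X)$, and $\psi^{(i)}$ for this function at the $i$th of $n$ independent observations. Let $\Lambda_j$ be a step function with positive jumps $\Lambda_j\{Y_i\}$ exactly at the times with $\Delta_i=j$. The mixed nonparanormal log-likelihood, with jumps in place of baseline hazards, is
$$
\ell(\theta,\Lambda)=\sum_{i=1}^n\psi^{(i)}(\theta,\Lambda(Y_i))+\sum_{i:\Delta_i\ne0}\log\Lambda_{\Delta_i}\{Y_i\}. \tag{4}
$$
The estimator $(\hat\theta,\hat\Lambda)$ maximises (4) over $\Theta$ and all positive jumps.

The true parameter is $(\theta_0,\Lambda_0)$, with $\theta_0$ interior to $\Theta$. Our conditions for estimation are as follows.

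- **(C1)** The support $\mathcal X$ of $X$ is compact, and $\mathbb E\,z(X)z(X)^\top$ is nonsingular.
- **(C2)** Both $\Lambda_{0j}$ have densities bounded away from zero and infinity on $[0,\tau]$.
- **(C3)** $\mathbb P(A=\tau\mid X)$ is bounded away from zero, and $\mathbb P(A\le t)=O(t)$.
- **(C4)** At the true parameter, $(\beta_1,\beta_2)\ne0$ or $\rho(X)$ is not constant.

We write $P$ for expectation over one observation and $P_n$ for the sample mean. The symbols $\psi'$ and $\psi''$ denote the gradient and Hessian in $(\theta,y)$, and $\psi_j=\partial\psi/\partial y_j$. They are evaluated at $(\theta_0,\Lambda_0(Y))$ unless arguments are shown.

Let $H_j(t)=\mathbb P(Y\le t,\Delta=j)$. Directions $v=(e,h)$ lie in $\mathbb H=\mathbb R^d\times L^2(H_1)\times L^2(H_2)$. For bounded $h$, the path $(\theta_0+se,\ (1+sh_j)\,d\Lambda_{0j})$ has score
$$
Sv=\psi'\big[(e,K(Y))\big]+\sum_{j=1}^2 1\{\Delta=j\}h_j(Y),\qquad K_j(t)=\int_0^th_j\,d\Lambda_{0j}. \tag{5}
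$$
The information form is $I(v,\bar v)=P(Sv\,S\bar v)$. The efficient information for $\theta$ is the matrix $\tilde I$ with $e^\top\tilde Ie=\inf_hI((e,h),(e,h))$.

## 3. Properties

**Identifiability.** The first result does not need (C1)–(C4), and $\rho(\cdot)$ may be any measurable function.

**Theorem 1.** *Suppose that $\Lambda_1,\Lambda_2>0$ on $(0,\tau]$ and $\log\Lambda_2(t)/\log\Lambda_1(t)\to\kappa^2\in(0,\infty)$ as $t\downarrow0$. Put $\kappa_0=\min(\kappa,1/\kappa)$ and suppose that $\rho(x)<\kappa_0$ for all $x$. The following are equivalent.*

1. *The law of the data determines $\beta_1$, $\beta_2$, $\rho(X)$, and $\Lambda_1,\Lambda_2$ on $[0,\tau]$, among all models (1) with correlations below $\kappa_0$.*
2. *$(\beta_1,\beta_2)\ne0$ or $\rho(X)$ is not almost surely constant.*
3. *The pair $(F_1(\cdot\mid X),F_2(\cdot\mid X))$ is not almost surely constant.*

*If they fail, every constant correlation in $(-1,0]$ is compatible with the data.*

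Under (C2) we have $\kappa_0=1$, so neither the true nor the competing correlation is restricted. For Weibull baselines, $\kappa^2$ is the ratio of the shapes, and the bound on $\rho$ is essentially condition (C2) of Czado and Van Keilegom (2023) at time zero. Statement 3 concerns observable quantities only.

The mechanism is the following. A wrong correlation distorts both cause-specific hazards near time zero. The baseline functions can absorb this distortion only if it is the same for all covariate values. That can happen for one cause, but not for both.

**Information.** Identification from a limit at time zero need not give root-$n$ rates. Here it does.

**Theorem 2.** *Under (C1)–(C4), $\inf_{\|v\|=1}I(v,v)>0$. In particular, $\tilde I$ is positive definite.*

**Maximum likelihood.** General results such as those of Zeng and Lin (2010) do not apply. They take identifiability and nonsingularity as hypotheses, and they require bounded derivatives in $\Lambda$. Here $\psi_j$ is unbounded for $\rho>0$, and it is not square integrable for $\rho>1/3$.

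**Theorem 3.** *Under (C1)–(C4), a maximiser of (4) exists with probability tending to one, and any maximiser has the following properties.*

*(a) $\sqrt n(\hat\theta-\theta_0,\hat\Lambda-\Lambda_0)$ converges weakly in $\mathbb R^d\times\ell^\infty[0,\tau]^2$ to a centred Gaussian limit, and $\sqrt n(\hat\theta-\theta_0)\rightsquigarrow N(0,\tilde I^{-1})$. The estimators $\hat\theta$ and $\hat\Lambda_j(t)$ are regular and semiparametrically efficient.*

*(b) Take any linear combination of $\hat\theta$ and finitely many $\hat\Lambda_j(t)$. Compute its variance from the inverse negative Hessian of (4) in $\theta$ and all jumps. Then $n$ times this variance converges in probability to the asymptotic variance.*

*(c) If $\theta_0$ lies in an affine subspace $V$ of codimension $q$, twice the log-likelihood ratio for the hypothesis $\theta\in V$ converges in law to $\chi^2_q$.*

Part (c) with $V=\{\alpha=0\}$ tests independent censoring whenever $(\beta_1,\beta_2)\ne0$. For Cox margins, the null fit consists of two ordinary Cox regressions. By the delta method, the marginal survivor functions are also estimated efficiently.

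## 4. Other Copulae

Replace the Gaussian copula in (1) by a family $\mathcal C_\rho$, with $\rho$ in an open interval and constant in $x$, and let $\theta=(\beta_1,\beta_2,\rho)$. Assume that $\mathcal C_\rho(p)$ is $C^\infty$ in $(\rho,p)$ for $p\in(0,1)^2$ and has a positive density. Then (2) holds with $\mathcal C_\rho(p)$ in $L_0$ and $\varepsilon_j=-\log(1-\partial\mathcal C_\rho/\partial p_j)$.

In the next two conditions, $p\to0$ with $p_1/p_2$ bounded away from zero and infinity.

- **(K1)** For each compact set of $\rho$ there is $c>0$ such that $\varepsilon_j$ and its derivatives up to order three in $(\rho,\log p_1,\log p_2)$ are uniformly $O(|p|^c)$.
- **(K2)** Let $E_j$ be either $\partial\varepsilon_j/\partial\rho$ or the difference of $\varepsilon_j$ at two distinct values of $\rho$. There is $\eta>1/2$, depending on these values but not on $j$, such that $|E_j(p)|=|p|^{2\eta-1+o(1)}$. Moreover, $E_j(\bar p)/E_j(p)\to e^{\eta(b_1+b_2)-b_j}$ whenever $\bar p_l/p_l\to e^{b_l}$ for $l=1,2$.

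The exponent $2\eta$ plays the role of the tail order of Hua and Joe (2011).

**Theorem 4.** *Assume (K1), (K2), (C2), (C3), bounded $X$ and $(\beta_1,\beta_2)\ne0$. Then $(\theta,\Lambda)$ is identified among all models with continuous baseline functions, and the conclusions of Theorems 2 and 3 hold.*

Suppose the family is smooth up to the corner $p=0$, where its density is $c(\rho)$. Then $\varepsilon_j=c(\rho)p_{3-j}+O(|p|^2)$, and both conditions hold with $\eta=1$ if $c'(\rho)\neq0$ throughout. This covers:

- the Frank copula, with $c(\rho)=\rho/(1-e^{-\rho})$;
- the Plackett and Joe copulae, with $c(\rho)=\rho$;
- the survival Clayton copula, with $c(\rho)=1+\rho$ for $\rho>0$.

For the Gumbel copula with $\rho>1$, put $l_j=-\log p_j$ and $N=(l_1^\rho+l_2^\rho)^{1/\rho}$. Then $\partial\mathcal C_\rho/\partial p_j=e^{l_j-N}(l_j/N)^{\rho-1}$ and $N=2^{1/\rho-1}(l_1+l_2)+o(1)$. The logarithm of this partial derivative has derivatives of order $O(l_1)$, and its $\rho$-derivative is asymptotically a positive multiple of $l_1$. Both conditions follow with $\eta=2^{1/\rho-1}$, taken at the larger $\rho$ in the case of a difference.

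Some condition at the origin is necessary. With the survival Gumbel copula, Cox margins, $\beta_1=\beta_2$ and $\Lambda_1=\Lambda_2$, the data depend on $(\rho,\Lambda_1)$ only through $2^{1/\rho}\Lambda_1$. Max-stable survival copulae of this kind are studied by Gueye, Helali and Wade (2026).

## 5. Discussion

A parametric drop-out distribution is not needed for efficient inference under dependent censoring. In a two-arm trial, a treatment effect on the event time, on the drop-out time or on their latent correlation is enough. The information comes from the regression structure and the copula family, so the conclusions depend on both being correct.

Some questions remain open. Our limits are pointwise in the parameter, and by Theorem 1 the normal approximation should not be trusted when all covariate effects are close to zero. Theorem 1 does not treat $\rho\ge\kappa_0$, and Theorem 3 requires the two baseline hazards to be of the same order near zero. We show that (4) is strictly concave near the truth, but we give no algorithm that is guaranteed to find the global maximum. We have not studied finite-sample behaviour.

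## Appendix: Proofs

The letter $C$ denotes constants that may change from line to line.

### A.1 Proof of Theorem 1

By symmetry, let $\kappa\ge1$. Limits are taken as $t\downarrow0$ with $x$ fixed, and $r=\{2\log(1/\Lambda_1(t))\}^{1/2}$.

**Behaviour at the origin.** Take $y=\Lambda(t)$ and a correlation $\varrho<1/\kappa$. Then $u_1\sim-r$ and $u_2\sim-\kappa r$. So both $w_j\to-\infty$, and $\varepsilon_j\sim\phi(w_j)/|w_j|$. Hence
$$
\log\varepsilon_j\sim-\tfrac12\mu_j(\varrho)r^2,\qquad \mu_1=\frac{(\kappa-\varrho)^2}{1-\varrho^2},\qquad\mu_2=\frac{(1-\varrho\kappa)^2}{1-\varrho^2}. \tag{6}
$$
Both $\mu_j$ are positive and have derivative $-2(\kappa-\varrho)(1-\varrho\kappa)/(1-\varrho^2)^2<0$.

If $a_ly_l$ is multiplied by $e^{b_l+o(1)}$, then $u_l$ changes by $(b_l+o(1))/|u_l|$. The resulting changes in $\log\varepsilon_1$ and $\log\varepsilon_2$ converge to
$$
\frac{(\kappa-\varrho)(b_2/\kappa-\varrho b_1)}{1-\varrho^2}\qquad\text{and}\qquad\frac{(1-\varrho\kappa)(b_1-\varrho b_2/\kappa)}{1-\varrho^2}. \tag{7}
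$$
These both vanish if and only if $b_1=b_2=0$. Finally, (3) gives $F_j(t\mid x)\sim a_j\Lambda_j(t)$.

**2 $\Leftrightarrow$ 3.** Clearly 3 implies 2. If 3 fails, then $F_j\sim a_j\Lambda_j$ forces $\beta_j=0$. Strict monotonicity of $L_0$ in $\rho$ then makes $\rho(X)$ constant.

**3 $\Rightarrow$ 1.** Let a second parameter, marked by tildes, give the same $F_j(\cdot\mid x)$ for all $x$ in a set $\mathcal X_0$ of full measure.

*Regression coefficients.* As in Heckman and Honoré (1989), these are read off at time zero. Peterson's bounds $F_j\le\tilde p_j\le F_1+F_2$ give $\tilde u_1\sim-r$ and $1-o(1)\le-\tilde u_2/r\le\kappa+o(1)$. Since $\tilde\rho(x)<1/\kappa$, both $\tilde w_j\to-\infty$. Thus $\tilde a_j\tilde\Lambda_j\sim F_j\sim a_j\Lambda_j$, and $x^\top(\beta_j-\tilde\beta_j)$ is constant on $\mathcal X_0$. Therefore $\tilde\beta_j=\beta_j$ and $\tilde\Lambda_j\sim\Lambda_j$.

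*The case $\tilde\rho(x)=\rho(x)$ for some $x\in\mathcal X_0$.* We use the argument of Zheng and Klein (1995) at this $x$. Since $L_0(\Lambda(t),x)=L_0(\tilde\Lambda(t),x)$, the differences $\Lambda_1-\tilde\Lambda_1$ and $\Lambda_2-\tilde\Lambda_2$ vanish together or have opposite signs.

If $\Lambda\ne\tilde\Lambda$, there is an interval $(t_0,t_1]$ with $\Lambda(t_0)=\tilde\Lambda(t_0)$ on which, say, $\Lambda_1>\tilde\Lambda_1$ and $\Lambda_2<\tilde\Lambda_2$. For $s\in(\Lambda_1(t_0),\tilde\Lambda_1(t_1)]$, the left-continuous inverses satisfy $\Lambda_2(\Lambda_1^{-1}(s))\le\tilde\Lambda_2(\tilde\Lambda_1^{-1}(s))$. Hence
$$
\int_{\Lambda_1(t_0)}^{\Lambda_1(t_1)}L_1\big((s,\Lambda_2(\Lambda_1^{-1}(s))),x\big)\,ds>\int_{\Lambda_1(t_0)}^{\tilde\Lambda_1(t_1)}L_1\big((s,\tilde\Lambda_2(\tilde\Lambda_1^{-1}(s))),x\big)\,ds.
$$
Both sides equal $F_1(t_1\mid x)-F_1(t_0\mid x)$, a contradiction. So $\tilde\Lambda=\Lambda$, and monotonicity of $L_0$ in $\rho$ gives $\tilde\rho=\rho$ on $\mathcal X_0$.

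*The case $\tilde\rho(x)\ne\rho(x)$ for all $x\in\mathcal X_0$.* By (3), $d\tilde\Lambda_j=e^{h_j}d\Lambda_j$ for a function $h_j$ that does not depend on $x$. For each $x\in\mathcal X_0$ and $d\Lambda_j$-almost every $t$, formula (2) gives
$$
h_j(t)=\tilde\varepsilon_j(t,x)-\varepsilon_j(t,x)+O\big(|\tilde\Lambda_j(t)-\Lambda_j(t)|\big).
$$
Let $\varepsilon_j^*(t,x)$ be $\varepsilon_j$ evaluated at $\Lambda(t)$ and $\rho^*(x)=\max\{\rho(x),\tilde\rho(x)\}$. Let $\sigma(x)$ be the sign of $\tilde\rho(x)-\rho(x)$. By (6), and by (7) with $b=0$, we have $\tilde\varepsilon_j-\varepsilon_j\sim\sigma\varepsilon_j^*$.

Also $\varepsilon_j^*=\Lambda_j^{m+o(1)}$ for some $m>0$. Gronwall's inequality therefore gives
$$
|\tilde\Lambda_j(t)-\Lambda_j(t)|\le C\int_0^t\varepsilon_j^*\,d\Lambda_j=o(\varepsilon_j^*(t,x)).
$$
Thus $h_j(t)\sim\sigma(x)\varepsilon_j^*(t,x)$ outside a $d\Lambda_j$-null set.

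Every interval $(0,\delta)$ has positive $d\Lambda_j$-measure. So for $x,\bar x\in\mathcal X_0$ and each $j$, we have $\sigma(x)\varepsilon_j^*(t,x)\sim\sigma(\bar x)\varepsilon_j^*(t,\bar x)$ along some sequence $t\downarrow0$. It follows that $\sigma(x)=\sigma(\bar x)$. By (6), $\rho^*(x)=\rho^*(\bar x)$. By (7), $\beta_l^\top(\bar x-x)=0$ for $l=1,2$. So one of the two parameters has zero regression coefficients and a constant correlation, which contradicts 3.

**1 $\Rightarrow$ 3, and the last assertion.** Suppose that $F_j$ does not depend on $x$. Put $m=F_1+F_2$ and write $dF_j=\pi_j(m)\,dm$ with $0\le\pi_j\le1$. Take $\tilde\beta_j=0$ and any constant $\tilde\rho\le0$. Then $L_1$ and $L_2$ extend to positive continuous functions on $[0,\infty)^2$.

By Carathéodory's existence theorem, the system $dy_j/dm=\pi_j(m)/L_j(y)$ with $y(0)=0$ has a solution. Along it $L_0(y)=1-m$, so the solution stays bounded up to $m(\tau)<1$. The functions $\tilde\Lambda(t)=y(m(t))$ reproduce (3). ∎

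### A.2 Derivative bounds

Let $\psi^\circ=X^\top\beta_\Delta$ for $\Delta\ne0$ and $\psi^\circ=0$ for $\Delta=0$. Call $y$ *$B$-admissible at $t$* if each coordinate lies in $\{0\}\cup[t/B,Bt]$, and $y_\Delta>0$ when $\Delta\ne0$. Derivatives with respect to a vanishing coordinate are set to zero. In derivatives of the likelihood they are always multiplied by zero.

**Lemma 1.** *Under (C1) there is $c\in(0,1)$ such that the following holds for every $B$, with $C=C(B)$. Let $\partial$ be a partial derivative in $(\theta,y)$ of order at most three, possibly zero, with $i$ differentiations in $y$. For $X\in\mathcal X$, $\theta,\bar\theta\in\Theta$, $t\in(0,\tau]$ and $y,\bar y$ that are $B$-admissible at $t$,*
$$
|\partial(\psi-\psi^\circ)(\theta,y)|\le Ct^{c-i}. \tag{8}
$$
*If the order is at most two, then also*
$$
|\partial(\psi-\psi^\circ)(\theta,y)-\partial(\psi-\psi^\circ)(\bar\theta,\bar y)|\le Ct^{c-i}\big(|\theta-\bar\theta|+|y-\bar y|/t\big). \tag{9}
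$$

*Proof.* For (8) it suffices to bound derivatives in $(\theta,\log y)$ by $Ct^c$. Let $y_1,y_2>0$ and $\zeta=\log(a_jy_j)$. Then
$$
\frac{du_j}{d\zeta}=\frac{e^\zeta G_j'(e^\zeta)}{G_j(e^\zeta)}\cdot\frac{\Phi(u_j)}{\phi(u_j)},\qquad\frac{\Phi(u)}{\phi(u)}=\int_0^\infty e^{us-s^2/2}ds.
$$
Both factors have bounded derivatives of every order on left half-lines. So the derivatives of $u_j$ are bounded, and those of $w_j$ are $O(1+|u_1|+|u_2|)$.

Admissibility gives $u_1-u_2=O(1)$. Hence $w_j$ is bounded above and, uniformly as $t\downarrow0$,
$$
\phi(w_j)=t^{\mu+o(1)},\qquad\mu=(1-\rho)/(1+\rho).
$$
The derivatives of $\varepsilon_j$ are bounded by $\phi(w_j)$ times a polynomial in $|u_1|+|u_2|$. They are therefore $O(t^c)$ for any $c<\min(1,\inf\mu)$. The derivatives of $\log G_j'(a_jy_j)$ are $O(t)$. This settles the case $\Delta\ne0$.

For $\Delta=0$, the function $1-L_0(y,x)=\sum_j\int_0^1y_jL_j(sy,x)\,ds$ has derivatives of order $O(t)$, and $L_0$ is bounded away from zero. If a coordinate vanishes, then $\psi$ reduces to the smooth log-likelihood of one margin.

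Inequality (9) follows from the mean value theorem if $y$ and $\bar y$ have the same zero coordinates. Otherwise $|y-\bar y|\ge t/B$, and it follows from (8). ∎

By (C2), $\Lambda_0(t)$ is admissible at $t$. By (C2) and (C3), $\mathbb P(Y\le t)\le Ct$, so $PY^{-a}<\infty$ for $a<1$.

For bounded $h$ we have $|K(t)|\le Ct$. The log-density along the path in (5) then has two bounded derivatives. So the path is differentiable in quadratic mean, $P\,Sv=0$, and
$$
I(v,v)=\sum_j\int h_j^2\,dH_j+Q(v),\qquad Q(v)=-P\,\psi''\big[(e,K(Y)),(e,K(Y))\big]. \tag{10}
$$
For general $v\in\mathbb H$ we have $|K(t)|\le C\sqrt t\,\|v\|$. By (8), $S$ is a bounded operator into $L^2(P)$, and the integrand of $Q$ is at most $CY^{c-1}\|v\|^2$. Thus (10) holds on all of $\mathbb H$.

By Fubini's theorem, $P\,Sv=0$ shows that
$$
W_j(s)=-P\big[1\{Y\ge s\}\psi_j\big]
$$
is a version of $dH_j/d\Lambda_{0j}=\mathbb E[1\{A\ge s\}L_j(\Lambda_0(s),X)]$. It is left-continuous, has bounded variation, and is bounded away from zero and infinity on $(0,\tau]$.

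### A.3 Proof of Theorem 2

We first show that $Sv=0$ implies $v=0$. On $\{\Delta=j\}$, the law of $(Y,X)$ is equivalent to the product of Lebesgue measure and the law of $X$. So $h_j(t)=-\psi'[(e,K(t))]$ for almost all $(t,x)$. The right side is continuous. For a continuous version of $h_j$, the equation therefore holds on all of $(0,\tau]\times\mathcal X$.

Write $e=(e_1,e_2,e_\alpha)$. By (8),
$$
h_j(t)=-x^\top e_j+O(t^c)+O(t^{c-1}|K(t)|).
$$
Gronwall's inequality with the integrable kernel $t^{c-1}$ gives $|K(t)|\le Ct$. Hence $h_j(t)\to-x^\top e_j$ for every $x$, which forces $e_1=e_2=0$.

Let $\delta(x)$ be the derivative of $\rho(x)$ in the direction $e_\alpha$. It is a nonzero multiple of $e_\alpha^\top z(x)$. We now have
$$
h_j(t)=\delta(x)E_j(t,x)+O(t^{c-1}|K(t)|),\qquad E_1=\frac{\partial\varepsilon_1}{\partial\rho}=\frac{\phi(w_1)}{1-\Phi(w_1)}\,\frac{\rho u_2-u_1}{(1-\rho^2)^{3/2}}, \tag{11}
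$$
with $E_2$ defined symmetrically. For small $t$, $E_j$ is positive and equals $t^{\mu+o(1)}$. For each $x$, Gronwall's inequality gives
$$
|K(t)|\le C|\delta(x)|\int_0^t\max_j|E_j(s,x)|\,ds.
$$
If $\delta(x)=0$ for one $x$, then $K=0$ and $h=0$. By (11), $\delta$ vanishes everywhere, so $v=0$ by (C1).

Otherwise $h_j(t)=\delta(x)E_j(t,x)\{1+O(t^{c/2})\}$ for every $x$. Fix $x,\bar x\in\mathcal X$. Let $\nabla$ denote the value at $\bar x$ minus the value at $x$, and put $b_l=\beta_l^\top(\bar x-x)$. Then
$$
\nabla\log E_j=\log\{\delta(x)/\delta(\bar x)\}+O(t^{c/2}),\qquad j=1,2. \tag{12}
$$
Comparing powers of $t$ gives $\rho(x)=\rho(\bar x)=\rho$. The calculation leading to (7), with $\kappa=1$, shows that the left sides of (12) tend to $(b_2-\rho b_1)/(1+\rho)$ and $(b_1-\rho b_2)/(1+\rho)$. These limits are equal, so $b_1=b_2=b$.

To show that $b=0$, we need the next order. Put $r^2=2\log(1/t)$. We have $\nabla\log p_l=b+O(t)$. As $u\to-\infty$, the function $\log\Phi(u)+u^2/2+\log|u|$ has derivative $O(|u|^{-3})$. Therefore
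$$
\nabla u_l=b/|u_l|+O(r^{-3}),\qquad-\tfrac12\nabla u_l^2=b(1-r^{-2})+o(r^{-2}).
$$
Since $u_1-u_2=O(1/r)$, it follows that $\nabla(u_1-u_2)^2=O(r^{-4})$. The identity
$$
w_1^2=\frac{u_2^2-\rho u_1^2}{1+\rho}+\frac{\rho(u_1-u_2)^2}{1-\rho^2}
$$
now gives $\nabla\log\phi(w_1)=\mu b(1-r^{-2})+o(r^{-2})$. Further, $\nabla\log(\rho u_2-u_1)=-br^{-2}+o(r^{-2})$ and $\nabla\log\{1-\Phi(w_1)\}=O(t^c)$. Altogether,
$$
\nabla\log E_1=\mu b-(1+\mu)\,b\,r^{-2}+o(r^{-2}).
$$
This is compatible with (12) only if $b=0$. As $x$ and $\bar x$ were arbitrary, (C4) fails. Thus $S$ is injective.

Finally, suppose that $\|v_m\|=1$ and $I(v_m,v_m)\to0$. Along a subsequence, $v_m$ converges weakly to some $v$ with $\|v\|\le1$. Then $e_m\to e$ and $K_m\to K$ pointwise, so $Q(v_m)\to Q(v)$ by dominated convergence. By (10), $0=1-\|v\|^2+I(v,v)$. Hence $\|v\|=1$ and $Sv=0$, a contradiction. ∎

### A.4 Proof of Theorem 3

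Steps 1 and 6 adapt the scheme of Murphy (1994, 1995). The steps between them deal with the singularity at the origin.

Let $H_{nj}$ be the empirical version of $H_j$. Write $\Lambda_j(t)=\int_{[0,t]}k_j\,dH_{nj}$, so that $k_j$ is $n$ times the jump. Up to a constant, $\ell/n$ equals
$$
\ell_n(\theta,k)=\sum_j\int\log k_j\,dH_{nj}+P_n\psi(\theta,\Lambda(Y)).
$$
Put $k_j^0=1/W_j$ and $\Lambda^0_{nj}=\int k_j^0\,dH_{nj}$.

For the uniform empirical distribution function $\mathbb U_n$, both $\sup\mathbb U_n(t)/t$ and $\sup_{\mathbb U_n(t)>0}t/\mathbb U_n(t)$ are $O_P(1)$ (Shorack and Wellner 1986, Chapter 10). So, for large $M$, the event
$$
\mathcal E_n:\qquad P_n(Y\le t)\le Mt\quad\text{and}\quad H_{nj}(t)\in\{0\}\cup[t/M,Mt]\quad\text{for all }t\in(0,\tau],\ j=1,2,
$$
has probability arbitrarily close to one for all large $n$. It suffices to work on $\mathcal E_n$ with $M$ fixed. There $\Lambda_n^0(t)$ is admissible at $t$, and
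$$
P_n\big[Y^{-a}1\{Y\le\delta\}\big]\le C\delta^{1-a}\qquad(0<a<1). \tag{13}
$$

Steps 1 to 4 are deterministic. Fix an outcome, outside a null set, with two properties. First, $P_n\to P$ weakly on each of $\{\Delta=1\}$, $\{\Delta=2\}$, $\{\Delta=0,Y<\tau\}$ and $\{Y=\tau\}$. Second, the Glivenko–Cantelli theorem holds for the functions $1\{Y\ge s\}\psi_j$. Let $n$ run through the values for which $\mathcal E_n$ occurs.

**Step 1: existence and consistency.** The conditions on $G_j$ give $L_j\le C/(1+y_j)$ and $L_0\le\min\{1,C\prod_j(1+y_j)^{-g/2}\}$. With $\pi_n=P_n(Y=\tau)\to\pi>0$,
$$
\ell_n\le C+\sum_j\int\log\frac{k_j}{1+\Lambda_j}\,dH_{nj}-\frac{g\pi_n}2\sum_j\log\{1+\Lambda_j(\tau)\}.
$$
We have $\int k_j(1+\Lambda_j)^{-1}dH_{nj}\le\log\{1+\Lambda_j(\tau)\}$ and $\log s\le g\pi s/4+C$ for $s>0$. So $\Lambda(\tau)$ is bounded on superlevel sets of $\ell_n$, uniformly in large $n$. Since $\psi$ is bounded above, for fixed $n$ the $k_j$ also stay away from zero on these sets. Hence a maximiser exists.

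By (9) and (13),
$$
\ell_n(\hat\theta,\hat k)\ge\ell_n(\theta_0,k^0)\to\sum_j\int\log k_j^0\,dH_j+P\psi(\theta_0,\Lambda_0(Y)).
$$
Take a subsequence along which $\hat\theta\to\theta^*$ and the measures $d\hat\Lambda_j$ converge weakly on $[0,\tau]$. Let $\Lambda_j^*(t)$ be the mass that the limit gives to $[0,t)$ for $t<\tau$, and its total mass for $t=\tau$. Let $k_j^*$ be the $H_j$-density of its absolutely continuous part.

Relative entropy is jointly weakly lower semicontinuous (Dupuis and Ellis 1997, Lemma 1.4.3). Hence $\limsup\int\log\hat k_j\,dH_{nj}\le\int\log k_j^*\,dH_j$. The left side is finite by the previous display, so $\Lambda_j^*(t)>0$ for $t>0$.

For $\Delta\ne0$, almost every $Y$ is a continuity point of $\Lambda^*$. For $\Delta=0$, $\psi$ is decreasing in $y$. Skorokhod's representation and Fatou's lemma, applied on each of the four events, give
$$
\limsup P_n\psi(\hat\theta,\hat\Lambda(Y))\le P\psi(\theta^*,\Lambda^*(Y)).
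$$
Thus $P\log R\ge0$, where
$$
R=\frac{k^*_\Delta(Y)}{k^0_\Delta(Y)}\exp\{\psi(\theta^*,\Lambda^*(Y))-\psi(\theta_0,\Lambda_0(Y))\}
$$
and the first factor is one for $\Delta=0$. With $L_0,L_j$ evaluated at $\theta^*$, and $\dot\Lambda^*_j$ the almost everywhere derivative,
$$
PR=\mathbb E\Big[L_0(\Lambda^*(A),X)+\sum_j\int_0^AL_j(\Lambda^*(t),X)\,\dot\Lambda_j^*(t)\,dt\Big].
$$
The bracket is at most one, because $1-L_0(\Lambda^*(t),X)$ is non-decreasing, starts at zero and has derivative $\sum_jL_j\dot\Lambda_j^*$. By Jensen's inequality, $R=1$ and the bracket equals one almost surely.

Equality at $A=\tau$ makes $L_0(\Lambda^*(\cdot),X)$ absolutely continuous. As $L_j>0$, the function $\Lambda^*$ has no jumps and no singular part. So $(\theta^*,\Lambda^*)$ defines a model (1) with the true law of the data. Theorem 1 with $\kappa=1$ gives $(\theta^*,\Lambda^*)=(\theta_0,\Lambda_0)$. Hence $\hat\theta\to\theta_0$, and $\hat\Lambda\to\Lambda_0$ uniformly.

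**Step 2: $\hat\Lambda(t)$ is admissible down to the first observation.** Put $m_j(t)=\hat\Lambda_j(t)/H_{nj}(t)$ where $H_{nj}(t)>0$. Choose $B$ with $\Lambda_{0j}/H_j\in[3/B,B/3]$ on $(0,\tau]$. By Step 1, for each fixed $\delta>0$ we eventually have $m_j\in[2/B,B/2]$ on $[\delta,\tau]$.

Suppose that $m_j(t)\in[1/B,B]$ for each $j$ for which it is defined. Replace $\hat k_j$ on $[0,t]$ by the constant $m_j(t)$. This leaves $\hat\Lambda$ unchanged on $[t,\tau]$ and makes it $BM$-admissible on $(0,t]$.

Consider an observation with $Y\le t$. Before the replacement, $\psi\le\psi^\circ+Ct$, because $\varepsilon_j\ge0$ and $L_0\le1$. After it, $\psi\ge\psi^\circ-Ct^c$ by (8). There are at most $nMt$ such observations. Maximality of $\hat k$ therefore gives
$$
\sum_j\int_{[0,t]}\log\frac{m_j(t)}{\hat k_j}\,dH_{nj}\le Ct^{1+c}.
$$
The $j$th term is $H_{nj}(t)$ times the relative entropy of $dH_{nj}/H_{nj}(t)$ with respect to $d\hat\Lambda_j/\hat\Lambda_j(t)$ on $[0,t]$. Pinsker's inequality and $H_{nj}(t)\ge t/M$ yield
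$$
\sup_{s\le t}\Big|\frac{\hat\Lambda_j(s)}{\hat\Lambda_j(t)}-\frac{H_{nj}(s)}{H_{nj}(t)}\Big|\le Ct^{c/2}.
$$
For $s\in[t/2,t]$ with $H_{nj}(s)>0$, the second ratio is at least $1/(2M^2)$. So $|m_j(s)/m_j(t)-1|\le C_1t^{c/2}$, where $C_1$ does not depend on $n$, $t$ or $\delta$.

Choose $\delta$ so small that both products $\prod_{i\ge0}\{1\pm C_1(2^{-i}\delta)^{c/2}\}$ have positive factors and lie in $[1/2,2]$. Induction over $t=2^{-i}\delta$ gives $m_j\in[1/B,B]$ wherever it is defined. Thus $\hat\Lambda(t)$ is $BM$-admissible for all $t$.

**Step 3: uniform convergence of the jumps.** At each time $s$ of an event of type $j$, the likelihood equation is
$$
1/\hat k_j(s)=W_{nj}(s;\hat\theta,\hat\Lambda),\qquad W_{nj}(s;\theta,\Lambda)=-P_n\big[1\{Y\ge s\}\psi_j(\theta,\Lambda(Y))\big].
$$
By Step 2 and (8), the difference $\psi_j(\hat\theta,\hat\Lambda(Y))-\psi_j$ is bounded by $CY^{c-1}$. By Step 1, it tends to zero uniformly on $\{Y\ge\delta\}$ for each $\delta>0$. With (13) and the Glivenko–Cantelli property, we get $\max_s|\hat k_j(s)/k_j^0(s)-1|\to0$.

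**Step 4: the Hessian.** Use coordinates $v=(e,h)$, with $\theta=\theta_0+e$ and $k_j=k_j^0(1+h_j)$. Put
$$
\|v\|_n^2=|e|^2+\sum_j\int h_j^2\,dH_{nj},\qquad\|v\|_\infty=|e|+\max|h_j|,\qquad K_{nj}(t)=\int_{[0,t]}h_j\,d\Lambda_{nj}^0.
$$
Then $|K_n(t)|\le C\sqrt t\,\|v\|_n$, and the estimator satisfies $\|\hat v\|_\infty\to0$. The negative Hessian of $\ell_n$ at $v=0$ is
$$
J_n[v,v]=\sum_j\int h_j^2\,dH_{nj}+Q_n(v),\qquad Q_n(v)=-P_n\,\psi''(\theta_0,\Lambda_n^0(Y))\big[(e,K_n(Y)),(e,K_n(Y))\big].
$$
Let $J_n^{\bar v}$ be the negative Hessian at a point $\bar v$ with small $\|\bar v\|_\infty$. Moving to $\bar v$ changes $\Lambda(t)$ by at most $Ct\|\bar v\|_\infty$. So (9) and (13) give
$$
|J_n^{\bar v}[v,v]-J_n[v,v]|\le C\|\bar v\|_\infty\|v\|_n^2. \tag{14}
$$

Now let $v_n$ be any sequence with $\|v_n\|_n$ bounded. By a diagonal argument and the Riesz representation theorem, there are a subsequence and $v\in\mathbb H$ with $\|v\|\le\liminf\|v_n\|_n$ such that
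$$
e_n\to e,\qquad\int f\,h_{nj}\,dH_{nj}\to\int f\,h_j\,dH_j
$$
for all continuous $f$. By the Cauchy–Schwarz inequality, this extends to bounded, almost everywhere continuous $f$. The same inequality shows that the $K_n$ are asymptotically equicontinuous. Hence $K_n\to K$ uniformly.

The integrand of $Q_n(v_n)$ is at most $CY^{c-1}$ and converges uniformly on $\{Y\ge\delta\}$. By (13), $Q_n(v_n)\to Q(v)$. Together with (10), this gives
$$
J_n[v_n,v_n]=\|v_n\|_n^2-\|v\|^2+I(v,v)+o(1). \tag{15}
$$
Apply (15) to unit vectors that minimise $J_n$. By Theorem 2 there is $c_1>0$ such that, for all large $n$,
$$
J_n[v,v]\ge c_1\|v\|_n^2\quad\text{for all }v. \tag{16}
$$

Next fix $\xi_0\in\mathbb R^d$ and finite linear combinations $\xi_1,\xi_2$ of indicators $1_{[0,t]}$. Put
$$
\chi(v)=\xi_0^\top e+\sum_j\int\xi_jh_j\,d\Lambda_{0j},
$$
and define $\chi_n$ in the same way with $\Lambda_n^0$. Let $v^*\in\mathbb H$ solve $I(v^*,\cdot)=\chi$, which is possible by Theorem 2. We claim that
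$$
\chi_n^\top J_n^{-1}\chi_n=\sup_v\{2\chi_n(v)-J_n[v,v]\}\to\sup_{v\in\mathbb H}\{2\chi(v)-I(v,v)\}=I(v^*,v^*). \tag{17}
$$
The maximisers on the left are bounded by (16), so (15) gives the upper bound. For the lower bound, insert a fixed $v$ with continuous $h$; such $v$ are dense in $\mathbb H$. By (14) and (16), the limit (17) also holds for $J_n^{\hat v}$.

**Step 5: the rate.** The gradient of $\ell_n$ at $v=0$ is the functional
$$
v\mapsto e^\top P_n\frac{\partial\psi}{\partial\theta}(\theta_0,\Lambda_n^0(Y))+\sum_j\int h_jk_j^0\,\{W_j-W_{nj}(\cdot\,;\theta_0,\Lambda_n^0)\}\,dH_{nj}.
$$
Put $\gamma=1/2-c/3$ and consider the classes
$$
\{t^{-\gamma}k_j^0(Y)1\{Y\le t,\Delta=j\}:t\in(0,\tau]\},\qquad\{s^\gamma1\{Y\ge s\}\psi_j:s\in(0,\tau]\}.
$$
They are VC-subgraph, with square integrable envelopes $CY^{-\gamma}$ and $CY^{\gamma+c-1}$. Hence they are Donsker (van der Vaart and Wellner 1996, Sections 2.5 and 2.6).

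The first class gives $|\Lambda_n^0(t)-\Lambda_0(t)|\le O_P(n^{-1/2})\,t^\gamma$, uniformly in $t$. The second class and (9) give, uniformly in $s$,
$$
|W_{nj}(s;\theta_0,\Lambda_n^0)-W_j(s)|\le O_P(n^{-1/2})\big\{s^{-\gamma}+P_n1\{Y\ge s\}Y^{c-2+\gamma}\big\}\le O_P(n^{-1/2})\,s^{-\gamma}.
$$
The last step uses (13) and $c-2+2\gamma=c/3-1$. Since $2\gamma<1$, the integral $\int s^{-2\gamma}dH_{nj}$ is bounded. The $\theta$-part of the gradient is $O_P(n^{-1/2})$ by (9), (13) and the central limit theorem.

The gradient is thus bounded by $O_P(n^{-1/2})\|v\|_n$. Taylor's theorem, (14), (16) and $\ell_n(\hat v)\ge\ell_n(0)$ give $\|\hat v\|_n=O_P(n^{-1/2})$.

Put $D=\hat\Lambda-\Lambda_0$. For every fixed bounded $f$,
$$
\sqrt n\int_{[0,t]}f\,dD_j=\sqrt n\int_{[0,t]}fk_j^0\hat h_j\,dH_{nj}+\sqrt n\int_{[0,t]}fk_j^0\,d(H_{nj}-H_j). \tag{18}
$$
As a process in $t$, the first term is bounded and asymptotically equicontinuous in probability, by the Cauchy–Schwarz inequality. The second is an empirical process over a Donsker class. So (18) is asymptotically tight, with continuous limits.

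**Step 6: asymptotic linearity and efficiency.** Fix $v=(e,h)$ with $h$ bounded. The derivative of $\ell_n$ along $(\hat\theta+se,(1+sh)\hat k)$ vanishes at $s=0$. Subtracting $P_nSv$ gives
$$
-P_nSv=P_n\{\psi'(\hat\theta,\hat\Lambda(Y))-\psi'\}\big[(e,K(Y))\big]+\sum_jP_n\,\psi_j(\hat\theta,\hat\Lambda(Y))\int_{[0,Y]}h_j\,dD_j.
$$
Here $|K(Y)|\le CY$. By Lemma 1 and Step 5, the integrands are bounded by $O_P(n^{-1/2})Y^{c-1}$. Expand on $\{Y\ge\delta\}$, use (13) on the complement, and let $\delta\downarrow0$. The right side becomes
$$
P_n\,\psi''\big[(\hat\theta-\theta_0,D(Y)),(e,K(Y))\big]+\sum_jP_n\,\psi_j\int_{[0,Y]}h_j\,dD_j+o_P(n^{-1/2}).
$$
The coefficients of $\hat\theta-\theta_0$, $D(Y)$ and $\int h_j\,dD_j$ are integrable. The processes (18) can be approximated uniformly by step functions on a fixed grid. So the law of large numbers allows us to replace $P_n$ by $P$. Fubini's theorem then yields
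$$
P_nSv=(\hat\theta-\theta_0)^\top(\mathcal Iv)_0+\sum_j\int(\mathcal Iv)_j\,dD_j+o_P(n^{-1/2}), \tag{19}
$$
where
$$
(\mathcal Iv)_0=-P\big\{\psi''(e,K(Y))\big\}_\theta,\qquad(\mathcal Iv)_j(s)=h_j(s)W_j(s)-P\big[1\{Y\ge s\}\{\psi''(e,K(Y))\}_{y_j}\big].
$$
The subscripts $\theta$ and $y_j$ select components of the matrix-vector product.

By (10), $I(v,\bar v)=\bar e^\top(\mathcal Iv)_0+\sum_j\int(\mathcal Iv)_j\bar h_j\,d\Lambda_{0j}$ on $\mathbb H$. Hence $(\mathcal Iv^*)_0=\xi_0$ and $(\mathcal Iv^*)_j=\xi_j$ almost everywhere. Choose the version of $h^*$ for which this holds for all $s>0$.

This version is bounded. Indeed, suppose that $|K^*(t)|\le Ct^a$, which is true for $a=1/2$. Then (8) gives
$$
|h_j^*(s)|\le C+CP\big[1\{Y\ge s\}Y^{a+c-2}\big]\le Cs^{\min(a+c/2-1,\,0)}.
$$
So $a$ can be replaced by $\min(a+c/2,1)$, and finitely many repetitions show that $h^*$ is bounded.

We may therefore insert $v^*$ into (19):
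$$
\xi_0^\top(\hat\theta-\theta_0)+\sum_j\int\xi_j\,dD_j=P_nSv^*+o_P(n^{-1/2}).
$$
The function $Sv^*$ is a score and represents the derivative $\chi$ of the estimand. It has mean zero given $(X,A)$, so it is orthogonal to all scores for the law of $(X,A)$. It is thus the efficient influence function, and the estimator is regular and efficient (van der Vaart 1998, Lemma 25.23).

The asymptotic variance is $I(v^*,v^*)$, which equals $\xi_0^\top\tilde I^{-1}\xi_0$ when $\xi_1=\xi_2=0$. With the tightness of (18), this proves (a). Part (b) is (17) for $J_n^{\hat v}$.

**Step 7: the likelihood ratio.** Let $\check v$ be the maximiser under $\theta\in V$, with parameter $\check\theta$. Steps 1 to 5 apply to it, and so does (19) for directions with $e\in V-\theta_0$. Put $v=\hat v-\check v$ and let $\bar J$ be the average negative Hessian on the segment between the two points. The gradient vanishes at $\hat v$, so (14) gives
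$$
2n\{\ell_n(\hat v)-\ell_n(\check v)\}=n\bar J[v,v]+o_P(1).
$$
Both points are stationary in $h$. Hence $\bar J[v,(0,h)]=0$ for all $h$, and $\bar J[v,v]$ is the Schur complement of the $h$-block evaluated at $\hat\theta-\check\theta$. By (14), (16) and (17), this Schur complement converges to $\tilde I$. The statistic therefore equals $n(\hat\theta-\check\theta)^\top\tilde I(\hat\theta-\check\theta)+o_P(1)$.

For $e\in V-\theta_0$, take $\xi_0=\tilde Ie$ and $\xi_1=\xi_2=0$. The first component of $v^*$ is then $e$. Applying (19) to both estimators gives $\sqrt n(\hat\theta-\check\theta)^\top\tilde Ie=o_P(1)$. So $\sqrt n(\check\theta-\theta_0)$ is asymptotically the $\tilde I$-orthogonal projection of $\sqrt n(\hat\theta-\theta_0)$ onto $V-\theta_0$. Part (c) follows from (a). ∎

### A.5 Proof of Theorem 4

Condition (K1) supplies the bound on $\varepsilon_j$ in the proof of Lemma 1, and the rest of that proof is unchanged. Section A.4 uses the copula only through Lemma 1, the sign and monotonicity properties of (2), identifiability and Theorem 2. The last paragraph of Section A.3 derives Theorem 2 from injectivity of $S$. It remains to prove identifiability and injectivity.

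Let $(\tilde\theta,\tilde\Lambda)$ give the same law as the true parameter. We have $F_j(t\mid x)\asymp t$, so Peterson's bounds make $\tilde\Lambda(t)$ admissible. As in Section A.1, $\tilde\beta_j=\beta_j$. Put $h_j=\log(d\tilde\Lambda_j/d\Lambda_{0j})$ and $K=\tilde\Lambda-\Lambda_0$. By (8), $h$ is bounded. By (9), for almost every $x$ and $t$,
$$
h_j(t)=E_j(t,x)+O(t^{c-1}|K(t)|),\qquad|K(t)|\le C\int_0^t|h|\,ds, \tag{20}
$$
where $E_j$ is the difference of $\varepsilon_j$ at $\tilde\rho$ and $\rho_0$, evaluated at $\Lambda_0(t)$.

Similarly, if $Sv=0$, the argument of Section A.3 gives $e_1=e_2=0$. It also gives (20), now with $E_j=e_\rho\,\partial\varepsilon_j/\partial\rho$ and with $K$ from (5).

If $\tilde\rho=\rho_0$, or $e_\rho=0$ respectively, Gronwall's inequality gives $K=0$ and $h=0$, as required. Otherwise it gives $|K(t)|\le t^{2\eta+o(1)}$. By (K2), the remainder in (20) is then negligible, and $h_j(t)\sim E_j(t,x)$ for almost every $x$.

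Comparing two covariate values $x$ and $\bar x$, condition (K2) gives $\eta(b_1+b_2)=b_1=b_2$ for $b_l=\beta_l^\top(\bar x-x)$. Since $\eta\ne1/2$, both $b_l$ vanish. This contradicts $(\beta_1,\beta_2)\ne0$. ∎
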